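\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\p}[2]{\{#1, \ldots, #2\}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\vv}[1]{\overrightarrow{#1}}

\begin{document}

\title{An Optimal Algorithm for Bichromatic Bottleneck Non-crossing Matchings in Convex Position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ red and $n$ blue points in convex position, we want to join each red point to its own blue point by a segment, so that no two segments cross and the longest one is as short as possible. We study the intervals of consecutive points that can be matched by segments of bounded length, and show that two overlapping intervals of this kind can be uncrossed under a simple condition on their four endpoints.

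Using this structure, we give a deterministic algorithm that finds an optimal matching in $O(n)$ time and space, for an arbitrary coloring, when the points are given in their cyclic order. The best earlier bound was $O(n^2)$, due to Savi\'c and Stojakovi\'c, who obtained linear time in the special case of points on a circle.
\end{abstract}

\section{Introduction}

\subsection{Bichromatic bottleneck matchings}

Consider a planar set $P$ made up of $n$ red and $n$ blue points. A bichromatic non-crossing matching of $P$ is a set $M$ of $n$ pairwise disjoint segments, each joining a red point to a blue point. Its \emph{value} $\bn(M)$ is the largest length of a segment in $M$. We write $\lambda^*$ for the smallest possible value, and call a matching that attains it a \emph{bottleneck matching}.

\subparagraph{Related work}

In the monochromatic problem any two points may be joined. Abu-Affash, Carmi, Katz and Trabelsi~\cite{abu2014} proved it NP-hard and solved it in $O(n^3)$ time for points in convex position. Savi\'c and Stojakovi\'c~\cite{savic2017} lowered this to $O(n^2)$.

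The bichromatic problem is NP-hard as well, as shown by Carlsson, Armbruster, Bellam and Saladi~\cite{carlsson2015}. Biniaz, Maheshwari and Smid~\cite{biniaz2014} solved it in $O(n^3)$ time for points in convex position and in $O(n\log n)$ time for points on a circle. The work closest to ours is that of Savi\'c and Stojakovi\'c~\cite{savic2018}. They partitioned a bichromatic set in convex position into \emph{orbits}, and used them to improve these two bounds to $O(n^2)$ and $O(n)$, respectively. We know of no later improvement of the quadratic bound.

Other objectives admit faster algorithms in convex position. Marcotte and Suri~\cite{marcotte1991} minimize the total length in $O(n\log n)$ time. Mantas, Savi\'c and Schrezenmaier~\cite{mantas2021} use orbits to minimize the shortest segment, or to maximize the longest one, in $O(n)$ time.

\subparagraph{Our results}

We find a bottleneck bichromatic non-crossing matching of points in convex position in deterministic $O(n)$ time and space (Theorem~\ref{thm:main}), which is optimal. As in~\cite{savic2018}, the cyclic order is part of the input. If it is not, sorting gives an $O(n\log n)$ algorithm. This too is optimal, in the algebraic computation tree model: red points on one half of a parabola and blue points on the other have a unique matching, and it reveals their sorted order.

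In convex position, the monochromatic problem amounts to the case of a single orbit. A general coloring has up to $n$ interleaved orbits, and the choice made in one of them restricts all the others. We control this interaction with two uncrossing statements, Lemmas~\ref{lem:intersection} and~\ref{lem:exchange}. The first compresses a quadratic table of subproblems to linear size, for all thresholds at once, wherever the boundary turns by at most $\pi$. The second gives a prune-and-search procedure for the segments between opposite parts of the boundary, where this compression is not available.

Besides orbits, we borrow the use of turning angles and the division of the polygon into at most three parts from~\cite{savic2017,savic2018}. The lower bound on $\lambda^*$ by components of even size is a known device, see e.g.~\cite{abu2015}, and envelopes of equal disks above a separating line were used by Chan and Skrepetos~\cite{chan2016}. We make no attempt to optimize the constants, which are large.

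\subsection{Preliminaries and organization}

All matchings in this paper are perfect, bichromatic and non-crossing. The points of $P$ are the vertices of a convex polygon $\mathcal P$, indexed counterclockwise, and $n\geq2$. We identify points with their indices. The model of computation is the real RAM with square roots.

The \emph{interval} $\p{p}{q}$ consists of the points met on the counterclockwise way from $p$ to $q$. The sides of $\mathcal P$ are called \emph{gaps}. We write $p^-$ and $p^+$ for the gaps just before and just after the point $p$, and $[i,j]$ for the interval of points met on the way from gap $i$ to gap $j$. Within an interval, points and gaps are compared by their order of appearance.

\begin{definition}[Height, Orbit]
Fix integer \emph{heights} $H(i)$ of the gaps so that $H(p^+)-H(p^-)$ is $1$ for red $p$ and $-1$ for blue $p$. An \emph{orbit} is the set of all points $p$ with $\{H(p^-),H(p^+)\}=\{\ell,\ell+1\}$, for some integer $\ell$.
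\end{definition}

An interval $[i,j]$ is \emph{balanced}, i.e., has equally many points of both colors, exactly when $H(i)=H(j)$. We call this number the height of the interval. Any balanced set in convex position can be matched in linear time: scan it with a stack, matching the current point to the top one if their colors differ, and pushing it otherwise.

Let $(p,q)$, $p<q$, be a pair in a matching of an interval. It \emph{covers} the gaps from $p^+$ to $q^-$. The points between $p$ and $q$ are matched among themselves, so the pair has an \emph{inner height} $H(p^+)=H(q^-)$ and an \emph{outer height} $H(p^-)=H(q^+)$, which differ by one. In particular, matched points lie in the same orbit, as observed in~\cite{savic2018}. The pairs covering a gap $g$ are nested. Going inwards, the outer height of each is the inner height of the previous one, and the inner height of the last one is $H(g)$.

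We will use the quadrangle inequality: if $p,p',q,q'$ appear in this cyclic order, possibly with coincidences, then
\begin{equation}\label{eq:quad}
|pp'|+|qq'|\leq|pq|+|p'q'|.
\end{equation}

\begin{definition}[Short, Solvable, Free]
Given a threshold $\lambda$, a pair of points is \emph{short} if their distance is at most $\lambda$, and a matching is \emph{short} if all its pairs are. An interval is \emph{solvable} if it has a short matching. A set of points is \emph{free} if every two of its points form a short pair.
\end{definition}

Thus a balanced free interval is solvable.

Section~\ref{sec:overlap} proves the two uncrossing lemmas. In Section~\ref{sec:finding} we cut the boundary into free pieces and develop the algorithm. The proofs of two auxiliary lemmas are given in the Appendix.

\section{Overlapping intervals and their properties}
\label{sec:overlap}

Throughout this section $\lambda$ is fixed.

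\begin{definition}[Convergent quadruple]
A quadruple $(a,b,c,d)$ of distinct points in counterclockwise order is \emph{convergent} if $\angle abc+\angle bcd\geq\pi$. Equivalently, the direction turns by at most $\pi$ from $\vv{ab}$ through $\vv{bc}$ to $\vv{cd}$.
\end{definition}

\begin{proposition}\label{prp:convergent}
Let $a,b,c,d$ be distinct points in counterclockwise order.
\begin{enumerate}
\item[(a)] At least one of $(a,b,c,d)$ and $(c,d,a,b)$ is convergent.
\item[(b)] If $(a,b,c,d)$ is convergent, then $|bc|\leq\max\{|ac|,|bd|\}$.
\item[(c)] If $(a,b,c,d)$ is convergent, then so is every quadruple $a'<b'<c'<d'$ in $\p{a}{d}$ with $b\leq b'$ and $c'\leq c$.
\end{enumerate}
\end{proposition}
\begin{proof}
The angles of a quadrilateral add up to $2\pi$, which gives (a). In (b), one of $\angle abc$ and $\angle bcd$ is at least $\pi/2$. For (c), note that a chord $\vv{pq}$ rotates counterclockwise whenever one of its endpoints advances.
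\end{proof}

We draw a convergent quadruple $(a,b,c,d)$ with $\vv{ab}$ pointing straight down, and let $z$ be a lowest point of $\p{b}{c}$.

\begin{definition}[Spanning pair, Flat pair]
A pair $(p,q)$ with $a\leq p<q\leq d$ is \emph{spanning} if $p<z<q$, and \emph{flat} otherwise.
\end{definition}

\begin{proposition}\label{prp:flat}
If a flat pair $(p,q)$ is short, then the set $\{p,q\}\cup(\p{p}{q}\cap\p{b}{c})$ is free.
\end{proposition}
\begin{proof}
We may assume that the set has at least three points. The vectors joining its consecutive points have directions between those of $\vv{ab}$ and $\vv{cd}$, so none of them points to the left. By convexity, none points upwards if $q\leq z$, and none points downwards if $p\geq z$. Hence they lie in one closed quadrant, and no partial sum is longer than their total $\vv{pq}$.
\end{proof}

\begin{definition}[Excursion]
An \emph{$h$-excursion} is a nonempty interval of height $h$ with no gap of height $h$ between its points. It is \emph{upper} or \emph{lower} according to whether these gaps are all higher or all lower than $h$.
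\end{definition}

Every interval of height $h$ is a disjoint union of $h$-excursions. Those that are free cause no difficulty, and the next proposition locates the others.

Let $(a,b,c,d)$ be convergent. Let $M_1$ be a short matching of $\p{a}{c}$ containing $(a,c)$, let $M_2$ be a short matching of $\p{b}{d}$ containing $(b,d)$, and let $H(a^+)\leq h\leq H(b^+)$. The \emph{spine} of $M_t$ consists of its outermost pair and its spanning pairs. These are nested, and the inner heights of consecutive ones differ by one. Let $(u_t,v_t)$ be the outermost pair of the spine that has inner height $h$, and put $J_t=\p{u_t+1}{v_t-1}$. If there is no such pair, put $J_t=\emptyset$. A nonempty $J_t$ is a solvable interval of height $h$, and $u_t\leq z\leq v_t$.

\begin{proposition}\label{prp:spine}
One of $J_1$ and $J_2$ contains all the $h$-excursions in $\p{b}{c}$ that are not free.
\end{proposition}
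\begin{proof}
An $h$-excursion is either contained in $J_t$ or disjoint from it. Let $K\subseteq\p{b}{c}$ be an upper $h$-excursion disjoint from $J_1$, and let $g$ be a gap between two of its points. The spine of $M_1$ starts at inner height at most $h$, and no pair of it with inner height $h$ covers $g$. So the innermost pair of the spine that covers $g$ has inner height less than $h$. As $H(g)>h$, further pairs of $M_1$ cover $g$. The outermost of them, $(p,q)$, is flat and has outer height less than $h$. Therefore $K\subseteq\p{p}{q}$, and $K$ is free by Proposition~\ref{prp:flat}. In the same way, every lower $h$-excursion in $\p{b}{c}$ disjoint from $J_2$ is free.

If the statement fails, then both $J_1\setminus J_2$ and $J_2\setminus J_1$ contain a subset of $\p{b}{c}$ that is not free. Up to exchanging the indices $1$ and $2$, we then have $u_1<u_2\leq z\leq v_1<v_2$, and these subsets lie in $\p{u_1}{u_2}$ and $\p{v_1}{v_2}$. By Proposition~\ref{prp:flat}, neither $(u_1,u_2)$ nor $(v_1,v_2)$ is short. This contradicts~\eqref{eq:quad}, since $(u_1,v_1)$ and $(u_2,v_2)$ are short.
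\end{proof}

We can now prove the first uncrossing lemma.

\begin{lemma}\label{lem:intersection}
Let $(a,b,c,d)$ be convergent. If $\p{a}{c}$ and $\p{b}{d}$ are solvable and have the same height, then $\p{b}{c}$ is solvable.
\end{lemma}
\begin{proof}
We use induction on the size of $\p{a}{d}$. All quadruples to which we pass are convergent by Proposition~\ref{prp:convergent}(c). Let $h$ be the common height, and let $M_1$ and $M_2$ be short matchings of the two intervals.

Among the gaps from $b^-$ to $c^+$, mark with $t$ those not covered by a pair of $M_t$. All marked gaps have height $h$. If a gap has both marks, we use $M_2$ before it and $M_1$ after it. Otherwise, since $b^-$ has mark $2$ and $c^+$ has mark $1$, there are consecutive marked gaps $g<g'$ with marks $2$ and $1$, respectively. It suffices to solve $[g,g']$. The pair $(b',d')\in M_2$ starting just after $g$ and the pair $(a',c')\in M_1$ ending just before $g'$ satisfy $a'<b'<c'<d'$. Passing to this quadruple, we may assume that $(a,c)\in M_1$ and $(b,d)\in M_2$.

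Suppose that $a$ and $b$ have the same color. Then $b$ and $c$ have different colors, and $(b,c)$ is short by Proposition~\ref{prp:convergent}(b). The interval strictly between them is empty, or solvable by induction applied to $(a+1,b+1,c-1,d-1)$.

Otherwise, we may assume that $a$ is blue and $b$ is red, so $H(a^+)=h-1$ and $H(b^+)=h+1$. Let $J$ be the interval provided by Proposition~\ref{prp:spine}. The excursions of $\p{b}{c}$ outside $J$ are free, so it remains to solve $J\cap\p{b}{c}$. This is immediate if the intersection is empty or equal to $J$. If not, write $J=\p{p}{q}$. Either $J=J_1$ and $a<p<b<q<c$, and we apply induction to $(p,b,q,d)$, or $J=J_2$ and $b<p<c<q<d$, and we apply induction to $(a,p,c,q)$.
\end{proof}

In the second lemma the heights may differ, so the two crossing pairs may come from different orbits. It says that one of them can be dispensed with, and it controls the pairs used instead.

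\begin{lemma}\label{lem:exchange}
Let $(a,b,c,d)$ be convergent, let $a$ and $b$ have the same color, and let $\p{a}{b}$ and $\p{c}{d}$ be free. Let $M_1$ and $M_2$ be short matchings of $\p{a}{c}$ and $\p{b}{d}$ containing $(a,c)$ and $(b,d)$, respectively. Then, for some $t\in\{1,2\}$, the points of $M_t$ have a short matching in which every pair lies within $\p{a}{b}$, within $\p{b}{c}$, within $\p{c}{d}$, or within $\p{p}{q}$ for a pair $(p,q)\in M_t$ other than the outermost one.
\end{lemma}
\begin{proof}
If the two intervals have the same height, we match $\p{b}{c}$ by Lemma~\ref{lem:intersection}, and $\p{a}{b-1}$ is balanced and free. Assume that the heights differ. Exchanging the colors if necessary, we make $a$ and $b$ blue. A reflection combined with an exchange of colors keeps this property and the heights, and swaps the roles of the two intervals. So, with $h=H(a^-)=H(c^+)$, we may assume
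\[
H(a^+)=h-1<h\leq H(b^+).
\]
We prove the statement for $t=1$, using $J_1$ and $J_2$ as defined for this $h$. Call a gap $g$ of height $h$ \emph{accessible} if $[a^-,g]$ has a short matching of the required kind. Our goal is to show that $c^+$ is accessible. Three rules are available.
\begin{enumerate}
\item[(i)] Every gap of height $h$ from $a^-$ to $b^+$ is accessible.
\item[(ii)] Accessibility passes from the start to the end of a free $h$-excursion in $\p{b}{c}$.
\item[(iii)] Accessibility passes from the start to the end of $J_1$, and likewise of $J_2\cap\p{b}{c}$.
\end{enumerate}
In (iii), the interval $J_1$ is matched by $M_1$. The interval $J_2\cap\p{b}{c}$ is empty, equal to $J_2$, or solvable by Lemma~\ref{lem:intersection} applied to $\p{a}{c}$ and $J_2$.

Let $y$ be the first gap of height $h$ with $y\geq b^+$. It is enough to show that $y$ or $c^+$ is accessible. Indeed, let $y$ be accessible. If all excursions of $[y,c^+]$ are free, we apply (ii). Otherwise take $J$ from Proposition~\ref{prp:spine}. It starts either no later than $b^+$, or at a gap separated from $y$ by free excursions only. So its start is accessible, and (iii) and (ii) lead to $c^+$.

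By (i) we may assume $H(b^+)>h$. For $h<\ell\leq H(b^+)$, let $(p_\ell,q_\ell)$ be the outermost pair of $M_1$ that covers $b^+$ and has inner height $\ell$. These pairs exist, differ from $(a,c)$, and are nested with $\ell$ increasing inwards. The outer height of $(p_\ell,q_\ell)$ is $\ell-1$, so $p_\ell$ is red and $p_\ell<b$. Let $r_\ell$ be the first point after $b$ with $H(r_\ell^+)=\ell-1$. It is blue, $r_\ell\leq q_\ell$, and $r_{h+1}^+=y$. Consider the following condition:
\begin{equation}\label{eq:witness}
\text{for every $\ell$ there is a point $w_\ell$ with $r_\ell\leq w_\ell\leq z$ such that $(p_\ell,w_\ell)$ is short.}
\end{equation}
If it holds, then by Proposition~\ref{prp:flat} the nested pairs $(p_\ell,r_\ell)$ are short and $\p{b}{r_{h+1}}$ is free. The endpoints of these pairs and the gap $b^+$ divide the rest of $[a^-,y]$ into balanced intervals, each inside $\p{a}{b}$ or $\p{b}{r_{h+1}}$. Hence~\eqref{eq:witness} implies that $y$ is accessible.

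If $q_{h+1}\leq z$, then~\eqref{eq:witness} holds with $w_\ell=q_\ell$. Otherwise $(p_{h+1},q_{h+1})$ is in the spine of $M_1$, so $(u_1,v_1)$ exists and encloses it. Then $J_1$ starts before $b$, and its end is accessible by (i) and (iii). If all excursions of $\p{v_1}{c}$ are free, $c^+$ is accessible by (ii).

In the remaining case some excursion $K\subseteq\p{v_1}{c}$ is not free, so $K\subseteq J_2$ by Proposition~\ref{prp:spine}. As $H(b^+)>h$, the pair $(u_2,v_2)$ is not $(b,d)$, and thus $b<u_2<z$. From $H(u_2^+)=h$ we get $r_\ell\leq u_2$ for all $\ell$. If $q_\ell\leq z$, we again take $w_\ell=q_\ell$. If $q_\ell>z$, then $p_\ell<u_2<q_\ell<v_2$, and the flat pair $(q_\ell,v_2)$ encloses $K$, so it is not short. By~\eqref{eq:quad} the pair $(p_\ell,u_2)$ is short, and we take $w_\ell=u_2$. This establishes~\eqref{eq:witness}.
\end{proof}

\section{Finding bottleneck matchings}
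\label{sec:finding}

We first determine $\lambda^*$ up to a constant factor, and then cut the boundary into pieces of that scale. Both steps use the following coordinate. Let $u$ and $v$ be two points of $P$ at the largest distance, found in $O(n)$ time by rotating calipers, and put
\[
\phi(x)=|xu|-|xv|.
\]
The boundary of $\mathcal P$ consists of two \emph{chains} from $u$ to $v$.

\begin{proposition}\label{prp:phi}
We have $|\phi(x)-\phi(y)|\leq2|xy|$ for all $x$ and $y$. Along either chain, $\phi$ increases at a rate of at least $1/2$ per unit of length.
\end{proposition}
\begin{proof}
The first claim is the triangle inequality. At a point $x$ inside a side of $\mathcal P$, the direction of the chain lies between $\vv{ux}$ and $\vv{xv}$, making angles $\alpha$ and $\alpha'$ with them. Since $uv$ is a longest side of the triangle $uxv$, we have $\alpha+\alpha'=\pi-\angle uxv\leq2\pi/3$. The rate is $\cos\alpha+\cos\alpha'=2\cos\frac{\alpha+\alpha'}2\cos\frac{\alpha-\alpha'}2\geq\frac12$.
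\end{proof}

\begin{lemma}\label{lem:estimate}
A number $\mu>0$ with $\mu\leq\lambda^*<60\mu$ can be computed in $O(n)$ time.
\end{lemma}

The proof is in the Appendix. We put $\Lambda=60\mu$, and from now on consider only thresholds $\lambda\in[\mu,\Lambda)$.

To each point $p$ we assign the direction $\theta(p)$ of a line that touches $\mathcal P$ only at $p$ and has $\mathcal P$ on its left. This places $P$ on the circle of directions, in the same cyclic order, and the direction of a chord $\vv{pq}$ lies between $\theta(p)$ and $\theta(q)$. We will cut this circle by \emph{dividers} into open arcs, called \emph{pieces}. A piece may contain no points. We choose the directions generically, so that no point is opposite to another point, or equal or opposite to a divider. Only the cyclic order of these directions and their opposites will matter, and it is obtained by merging.

Dividers subdivide gaps, and we treat the parts as separate gaps of the same height. Each gap then belongs to one piece, and $p^-$ and $p^+$ belong to the piece of $p$. We write $\|X\|$ for the number of gaps of a piece $X$, which is one more than its number of points.

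\begin{definition}[Narrow pair, Opposite pieces]
An ordered pair $(X,Y)$ of distinct pieces is \emph{narrow} if the arc from the start of $X$ to the end of $Y$ has length at most $\pi$. The pieces are \emph{opposite} if $Y=X+\pi$.
\end{definition}

Each piece will have an integer label $\beta$, inherited by its points, gaps and directions. Two pieces are \emph{near} if their labels differ by at most $C=240$.

\begin{lemma}\label{lem:pieces}
In $O(n)$ time we can construct $O(n)$ labeled pieces such that the following holds.
\begin{enumerate}
\item[(a)] Each piece has length at most $\pi/2$, and its points form a free set.
\item[(b)] Consecutive pieces are near, and so are the pieces of the two points of any short pair.
\item[(c)] Each piece is near $O(1)$ pieces.
\item[(d)] If $X\neq Y$ are near, then $(X,Y)$ is narrow, $(Y,X)$ is narrow, or $X$ and $Y$ are opposite.
\end{enumerate}
\end{lemma}
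\begin{proof}
Sort $P$ by $\phi$ by merging the two chains. Divide the sorted list greedily into blocks $1,\ldots,m$, each consisting of the first unused point and all points whose value exceeds its value by at most $\mu/2$. Assigning each of $u$ and $v$ to one chain, split every block into two groups by chain. We get $2m$ groups, some possibly empty, with labels $1,\ldots,m,m,\ldots,1$ in cyclic order. Put dividers between consecutive groups, and four more dividers spaced by $\pi/2$. Whenever a piece is subdivided, its parts keep its label.

By Proposition~\ref{prp:phi}, each group has diameter at most $\mu$, which gives (a). If the labels of two points differ by more than $240$, their values of $\phi$ differ by more than $120\mu$, so their distance exceeds $\Lambda$. This gives (b).

Call a direction $\theta$ \emph{critical} if $|\beta(\theta)-\beta(\theta+\pi)|\leq C$. For any $\theta$ and $\theta'$, it is impossible that $\beta(\theta)$ and $\beta(\theta+\pi)$ are both smaller than $\beta(\theta')$ and $\beta(\theta'+\pi)$. Indeed, the directions with labels below a given bound form an arc, and an arc containing $\theta$ and $\theta+\pi$ contains $\theta'$ or $\theta'+\pi$. So the labels of any two critical directions differ by at most $2C$, and only $O(1)$ pieces contain a critical direction. For both ends of each such piece we add the opposite divider. Each label is still used $O(1)$ times, which gives (c).

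Let $X$ and $Y$ be near, with neither order narrow. Then $X+\pi$ overlaps $Y$, so both pieces contain critical directions. By construction, the opposites of their ends are dividers. Hence neither of the arcs $X+\pi$ and $Y$ has an end inside the other, and they coincide.
\end{proof}

\begin{definition}[Zone, Rung, Cut]
A \emph{zone} is a pair of near opposite pieces. For distinct pieces $X$ and $Y$, a \emph{rung} of $(X,Y)$ is a matched pair with one point in $X$ and the other in $Y$. A \emph{cut in $(X,Y)$} of a matching of $P$ is a pair of gaps $i\in X$, $j\in Y$ such that no point of $[i,j]$ is matched to a point of $[j,i]$.
\end{definition}

The rungs of $(X,Y)$ are nested. We call a rung $(p,q)$ inner or outer according to the size of $\p{p}{q}$, where $p\in X$. Every rung $(p,q)$ gives the cut $(p^-,q^+)$.

\begin{proposition}\label{prp:onecolor}
Any short matching can be changed into a short matching of the same points in which all rungs of $(X,Y)$ have the same color in $X$. If it had a cut in $(X,Y)$, it still has one.
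\end{proposition}
\begin{proof}
Let $(p,q)$ and $(p',q')$ be consecutive rungs, with $p<p'$ of different colors. Then $\p{p}{p'}$ and $\p{q'}{q}$ are balanced and free, so we can match them separately. This removes two rungs and keeps the cut $(p^-,q^+)$. We repeat the step as long as possible.
\end{proof}

\subsection{Intervals between the pieces of a narrow pair}

\begin{definition}[State, $S$, $E$]
A \emph{state} of $(X,Y)$ is a pair of gaps $i\in X$, $j\in Y$ of equal height. By $S(X,Y)$ we denote the set of states for which $[i,j]$ is solvable, and by $E(X,Y)$ the set of those for which $[i,j]$ has a short matching with no rung of $(X,Y)$. A subscript $h$ restricts these sets to height $h$.
\end{definition}

We write $(i,j)\preceq(i',j')$ if the two states have the same height, $i'\leq i$ and $j\leq j'$, and we say that the second is further \emph{out}. Pieces are free, so $S(X,Y)$ and $E(X,Y)$ are closed under moving out. A \emph{quadrant} is either the empty set or the set of all states $\succeq$ one state, its \emph{corner}.

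\begin{proposition}\label{prp:quadrant}
If $(X,Y)$ is narrow, then $S_h(X,Y)$ is a quadrant for every $h$ and $\lambda$.
\end{proposition}
\begin{proof}
Suppose that $(i,j)$ and $(i',j')$ are two different minimal states, with $i<i'$ and $j<j'$. Then $[i',j]$ is balanced but not solvable, so it has at least two points. Hence $[i,j]=\p{a}{c}$ and $[i',j']=\p{b}{d}$ with $a<b<c<d$. This quadruple is convergent because $(X,Y)$ is narrow, contradicting Lemma~\ref{lem:intersection}.
\end{proof}

As $\lambda$ decreases, the corner can only move out. This lets us store it for all thresholds at once.

\begin{definition}[Profile, Table]
A \emph{profile} at height $h$ is a right-continuous function assigning to each $\lambda\in[\mu,\Lambda)$ a quadrant of height $h$, nondecreasing with respect to inclusion. A \emph{table} for $(X,Y)$ consists of one profile for each height that occurs in both pieces.
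\end{definition}

We store a profile as the sorted list of its breakpoints and corners. Its length is at most the number of gaps of height $h$ in $X$ and $Y$, so a whole table has size $O(\|X\|+\|Y\|)$. For a narrow pair, $S(X,Y)$ is a table. The next lemma computes it from $E(X,Y)$. It uses only that the pair is narrow and the pieces are free, so it also applies after pieces are subdivided.

\begin{lemma}\label{lem:narrow}
If $(X,Y)$ is narrow and $E(X,Y)$ is given as a union of $k\geq1$ tables, then the table $S(X,Y)$ can be computed in $O(k(\|X\|+\|Y\|))$ time.
\end{lemma}
\begin{proof}
We first show how to add one rung. Let $Q$ be a profile at height $h$. Call a pair of a blue point $p\in X$ and a red point $q\in Y$ \emph{eligible} at $\lambda$ if it is short and $(p^+,q^-)\in Q(\lambda)$. Let $\mathrm{step}(Q)$ be the profile at height $h+1$ given by the smallest quadrant containing $(p^-,q^+)$ for all eligible pairs.

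Rotate the plane so that all directions from the start of $X$ to the end of $Y$ point to the right. List the blue points $p\in X$ with $H(p^+)=h$ and the red points $q\in Y$ with $H(q^-)=h$, both from the inside out, and put a pointer at the start of each list. We let $\lambda$ decrease, maintaining that no eligible pair uses a point that a pointer has passed. Let $p$ and $q$ be the current points.
\begin{itemize}
\item If $p^+$ or $q^-$ is further in than the corresponding gap of the corner of $Q(\lambda)$, we advance that pointer.
\item If $|pq|>\lambda$, we advance the pointer of the lower of the two points. To justify this, suppose that $q$ is not higher than $p$. For every $p'<p$ in $X$, both $\vv{p'p}$ and $\vv{pq}$ point to the right and not upwards, so $|p'q|\geq|pq|>\lambda$. Thus $q$ is in no eligible pair. The other case is symmetric.
\end{itemize}
When neither rule applies, $(p,q)$ is eligible and $(p^-,q^+)$ is the required corner. It remains so until $\lambda$ drops below $|pq|$ or below the next breakpoint of $Q$. Once a list is exhausted or $Q(\lambda)$ is empty, the result is empty. The time is linear in the lengths of $Q$ and the two lists.

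For profiles at the same height, let $\mathrm{hull}$ denote the smallest quadrant containing them, taken at each $\lambda$. It is computed by merging their lists. For increasing $h$ we compute
\[
U_h=\mathrm{hull}\bigl(E_h(X,Y),\ \mathrm{step}(U_{h-1})\bigr),
\]
starting from the empty profile. Symmetrically, for decreasing $h$ we compute profiles $D_h$ using rungs that are red in $X$. We claim that $S_h(X,Y)=\mathrm{hull}(U_h,D_h)$.

By Proposition~\ref{prp:quadrant}, the smallest quadrant containing a subset of $S_h(X,Y)$ is contained in $S_h(X,Y)$. So the inclusion $\supseteq$ follows by induction on the steps. Conversely, take a state in $S_h(X,Y)$. By Proposition~\ref{prp:onecolor}, its interval has a short matching whose rungs are all, say, blue in $X$. If there are none, the state is in $E_h(X,Y)$. Otherwise the state just inside the innermost rung is in $E(X,Y)$. The state just inside any other rung is $\succeq$ the state just outside the previous rung, and the given state is $\succeq$ the state just outside the outermost rung. Following the rungs outwards, we see that the given state lies in $U_h$.

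Summing over all heights gives the time bound.
\end{proof}

In turn, $E(X,Y)$ is obtained from pairs with fewer pieces between them.

\begin{proposition}\label{prp:split}
Let $X\neq Y$ be near, with $Y$ not the successor of $X$, and let $i\in X$ and $j\in Y$. For every short matching of $[i,j]$ without rungs of $(X,Y)$, there is an uncovered gap in a piece $W$ that lies strictly between $X$ and $Y$ and is near both.
\end{proposition}
\begin{proof}
Let $g_0<\cdots<g_r$ be the uncovered gaps, from the last one in $X$ to the first one in $Y$. Consecutive ones are the two sides of a divider or of a matched pair, so $r\geq2$ and their labels differ by at most $C$. By symmetry, let $\beta(X)\leq\beta(Y)$. Take the first $t\geq1$ with $\beta(g_t)\geq\beta(Y)-C$; then $t\leq r-1$. If $t=1$, we have $\beta(g_t)\leq\beta(X)+C$. If $t>1$, we have $\beta(g_t)<\beta(Y)\leq\beta(X)+C$. So the piece of $g_t$ is near both $X$ and $Y$.
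\end{proof}

\begin{lemma}\label{lem:tables}
In $O(n)$ total time we can compute the tables $S(X,Y)$ of all near narrow pairs and, for every zone $(X,Y)$, both $E(X,Y)$ and $E(Y,X)$ as unions of $O(1)$ tables.
\end{lemma}
\begin{proof}
Let $(X,Y)$ be a near narrow pair, or a zone in either order. If $Y$ is the successor of $X$, then $E(X,Y)$ is the single quadrant whose corner consists of the two gaps at their common divider.

Otherwise, consider the $O(1)$ pieces $W$ between $X$ and $Y$ that are near both. The pairs $(X,W)$ and $(W,Y)$ are narrow, and we compute their tables recursively, each only once. Suppose that at given $h$ and $\lambda$ their corners are $(i,g)$ and $(g',j)$. The states of $(X,Y)$ whose intervals split at a gap of $W$ into two solvable intervals form the quadrant with corner $(i,j)$ if $g\leq g'$. There are no such states if $g>g'$ or one of the two quadrants is empty. This defines a table, which we compute by merging in $O(\|X\|+\|W\|+\|Y\|)$ time. By Proposition~\ref{prp:split}, the union of these tables is $E(X,Y)$. If $(X,Y)$ is narrow, we then apply Lemma~\ref{lem:narrow}.

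By Lemma~\ref{lem:pieces}(c), each piece takes part in $O(1)$ of these operations, and there are $O(n)$ gaps in total.
\end{proof}

\subsection{Matchings with no cut in a zone}

\begin{lemma}\label{lem:triple}
If a short matching of $P$ has no cut in a zone, then there are pairwise near pieces $X,Y,W$, in this cyclic order, with $(X,Y)$, $(Y,W)$ and $(W,X)$ narrow, and gaps $i\in X$, $j\in Y$, $g\in W$ such that $[i,j]$, $[j,g]$ and $[g,i]$ are solvable.
\end{lemma}
\begin{proof}
The two gaps at any divider form a cut in a near narrow pair. Among all cuts in near narrow pairs, choose $(i,j)$, in the pair $(X,Y)$, so that the arc from $i$ to $j$ is maximal under inclusion. No rung $(p,q)$ of $(X,Y)$ lies in $[j,i]$, since $(p^-,q^+)$ would be a larger cut. Also, $X$ is not the successor of $Y$, as $(X,Y)$ is narrow. Proposition~\ref{prp:split} applied to $[j,i]$ gives a piece $W$ and a gap $g\in W$ such that every two of $i,j,g$ form a cut. By maximality, neither $(W,Y)$ nor $(X,W)$ is narrow, and by assumption neither is a zone. So $(Y,W)$ and $(W,X)$ are narrow by Lemma~\ref{lem:pieces}(d).
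\end{proof}

Let $\lambda_3$ be the least threshold at which pieces and gaps as in Lemma~\ref{lem:triple} exist, or $\Lambda$ if there is none. Clearly $\lambda_3\geq\lambda^*$. Fix a triple of pieces and a height, and let the three corners be $(i,j)$, $(j',g)$ and $(g',i')$. Suitable gaps exist exactly when $j\leq j'$, $g\leq g'$ and $i'\leq i$. By merging the three profiles we find the least $\lambda$ for which this holds. Each piece is in $O(1)$ triples, so $\lambda_3$ is found in $O(n)$ time.

\subsection{Matchings with a cut in a zone}

Proposition~\ref{prp:quadrant} does not cover zones. We handle a zone by halving it repeatedly.

Fix a color. For a zone $Z=(X,Y)$, let $\opt(Z)$ be the least value of a matching of $P$ that has a cut in $Z$ and in which all rungs of $Z$ have the fixed color in $X$. Here and in the next definition, we take the minimum to be $\Lambda$ if no such matching has a smaller value.

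Add two opposite dividers that split $X$ into $X_1,X_2$ and $Y$ into $Y_1,Y_2$, in counterclockwise order. Then $Z_1=(X_1,Y_1)$ and $Z_2=(X_2,Y_2)$ are zones, and the pairs $(X_2,Y_1)$ and $(Y_2,X_1)$ are narrow. When speaking of $Z$ itself, we identify the two halves of a newly divided gap.

\begin{definition}[Pivot]
The \emph{pivot} $\rho$ of this split is the least value of a matching of $P$ that has a cut in $Z$ and no rung of $Z_1$ or $Z_2$.
\end{definition}

A matching with a cut in one of $Z_1$ and $Z_2$ has no rung of the other, since such a rung would cross the cut. The following lemma shows that only one half of the zone can improve on the pivot.

\begin{lemma}\label{lem:prune}
We have $\rho\leq\max\{\opt(Z_1),\opt(Z_2)\}$.
\end{lemma}
\begin{proof}
Suppose that this maximum is some $\lambda<\rho$. For $t=1,2$, among the short matchings allowed in the definition of $\opt(Z_t)$, choose $M_t$ with the fewest rungs of $Z_t$. It has at least one, as otherwise $\rho\leq\lambda$.

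Let $(a,c)$ and $(a',c')$ be the innermost and the outermost rung of $Z_1$ in $M_1$. Let $(b,d)$ and $(b',d')$ be those of $Z_2$ in $M_2$. If $(a,b,c,d)$ is not convergent, then $(c,d,a,b)$ is, and so is $(c',d',a',b')$, by Proposition~\ref{prp:convergent}. Exchanging the roles of $X$ and $Y$ turns outermost rungs into innermost ones, so we may assume that $(a,b,c,d)$ is convergent.

The points $a$ and $b$ have the same color, and $\p{a}{b}\subseteq X$ and $\p{c}{d}\subseteq Y$ are free. We apply Lemma~\ref{lem:exchange} to the restrictions of $M_1$ to $\p{a}{c}$ and of $M_2$ to $\p{b}{d}$, and substitute the resulting matching into $M_t$. None of the new pairs is a rung of $Z_t$. Indeed, $\p{b}{c}$ has no point in $X_1$ or $Y_2$, and a rung of $Z_t$ within $\p{p}{q}$ would make $(p,q)$ a rung of $Z_t$ inside the innermost one. The two gaps bounding the rematched interval still form a cut in $Z_t$. So we have reduced the number of rungs, a contradiction.
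\end{proof}

\begin{lemma}\label{lem:round}
Let $E(X,Y)$ and $E(Y,X)$ be given as unions of $k\geq1$ tables. In $O(k^2(\|X\|+\|Y\|))$ time we can compute $\rho$, as well as $E(X_t,Y_t)$ and $E(Y_t,X_t)$, for $t=1,2$, as unions of $k+1$ tables.
\end{lemma}
\begin{proof}
The restriction of a quadrant to smaller pieces is a quadrant, so tables can be restricted in linear time. The set $E(X_2,Y_1)$ is the restriction of $E(X,Y)$, and Lemma~\ref{lem:narrow} gives $S(X_2,Y_1)$.

Let $G(X,Y)$ be the union of $E(X,Y)$ and the table for $(X,Y)$ that has the same corners as $S(X_2,Y_1)$. Looking at the state just outside the outermost rung, we see that $(i,j)\in G(X,Y)$ exactly when $[i,j]$ has a short matching in which all rungs of $Z$ join $X_2$ to $Y_1$. Define $G(Y,X)$ in the same way from $S(Y_2,X_1)$.

In the interval of a state of $(X_t,Y_t)$, every rung of $Z$ is a rung of $Z_t$ or joins $X_2$ to $Y_1$. Hence $E(X_t,Y_t)$ is the restriction of $G(X,Y)$. Likewise, $E(Y_t,X_t)$ is the restriction of $G(Y,X)$.

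A matching allowed in the definition of $\rho$ has a cut in $Z$ that separates its rungs between $X_2$ and $Y_1$ from its rungs between $Y_2$ and $X_1$. So $\rho$ is the least $\lambda$ for which there is $(i,j)\in G(X,Y)$ with $(j,i)\in G(Y,X)$. Two quadrants of the same height with corners $(i,j)$ and $(j',i')$ provide such a state exactly when $i'\leq i$ and $j\leq j'$. We check this by merging, for all $(k+1)^2$ pairs of tables.
\end{proof}

To choose the half in which to continue, we need a test for a single threshold.

\begin{lemma}\label{lem:test}
Let $Z=(X,Y)$ be a zone, possibly obtained by splitting, with $E(X,Y)$ and $E(Y,X)$ given as unions of $k\geq1$ tables. For any $\rho\leq\Lambda$ we can decide whether $\opt(Z)<\rho$ in $O(k(\|X\|+\|Y\|))$ time.
\end{lemma}

The proof, a sweep over an envelope of disks, is in the Appendix. Algorithm~\ref{alg:main} puts all the parts together.

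\begin{algorithm}
\caption{Bichromatic bottleneck matching}
\label{alg:main}
\begin{algorithmic}[1]
\State Compute $\mu$, the pieces and the tables (Lemmas~\ref{lem:estimate}, \ref{lem:pieces} and~\ref{lem:tables}).
\State $best\leftarrow\lambda_3$
\For{each zone $Z$ and each of the two colors}
\Loop
\State Split $Z$ into $Z_1$ and $Z_2$ whose numbers of points differ by at most one.
\State Compute the pivot $\rho$ and the tables of $Z_1$ and $Z_2$ (Lemma~\ref{lem:round}).
\State $best\leftarrow\min\{best,\rho\}$
\If{$\opt(Z_t)<\rho$ for some $t$ (Lemma~\ref{lem:test})}
\State $Z\leftarrow Z_t$
\Else
\State Leave the inner loop.
\EndIf
\EndLoop
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
A bottleneck bichromatic non-crossing matching of $n$ red and $n$ blue points in convex position, given in cyclic order, can be found deterministically in $O(n)$ time and space.
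\end{theorem}
\begin{proof}
\textbf{Correctness.} We show that Algorithm~\ref{alg:main} ends with $best=\lambda^*$. Every value assigned to $best$ is at least $\lambda^*$. If a bottleneck matching has no cut in a zone, then $\lambda_3=\lambda^*$ by Lemma~\ref{lem:triple}. Otherwise, by Proposition~\ref{prp:onecolor}, we have $\opt(Z)=\lambda^*$ for some zone and color.

Consider a round of the inner loop with $\opt(Z)=\lambda^*<\rho$. A matching attaining $\opt(Z)$ must have a rung of some $Z_t$, and hence a cut in $Z_t$, so $\opt(Z_t)=\lambda^*$. By Lemma~\ref{lem:prune} the other half fails the test, and the loop continues with $Z_t$. A half with at most one point has no rungs and always fails the test, so the loop terminates. Therefore some round has $\rho=\lambda^*$.

\textbf{Running time.} The first two lines take $O(n)$ time. Consider an initial zone with $s$ gaps. No two points have opposite directions, so the required split exists and is found by merging. There are $O(\log s)$ rounds. In round $r=0,1,\ldots$ the zone has $O(\lceil s/2^r\rceil)$ gaps and is described by $O(r+1)$ tables. By Lemmas~\ref{lem:round} and~\ref{lem:test}, all rounds together take
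\[
\sum_r O\bigl((r+1)^2\lceil s/2^r\rceil\bigr)=O(s)
\]
time. Each piece lies in at most one initial zone, so the total time, and hence the space, is $O(n)$.

\textbf{Reconstruction.} We keep all tables and set $\lambda=\lambda^*$. The step that produced $\lambda^*$ divides the circle into two or three arcs, each given by a state in a stored table. To match the interval of such a state, we first move to the corner of its quadrant, matching the two balanced free intervals left over with a stack. What follows depends on how the table was made.
\begin{itemize}
\item If it is $E(X,Y)$ for consecutive pieces, no points remain.
\item If it was obtained from $S(X,W)$ and $S(W,Y)$, we split the interval at the gap $g$ from the proof of Lemma~\ref{lem:tables}, and continue in these two tables.
\item If it was obtained from another table by passing to smaller or larger pieces, we continue in that table.
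\item If it is $S(X,Y)$ and the corner lies in a table of $E(X,Y)$, we continue there. Otherwise, a short matching of the interval has a rung. The state just outside its outermost rung is in $S(X,Y)$, so it is the corner itself. We output the pair of the first and the last point, and repeat with the remaining state, which is again in $S(X,Y)$.
\end{itemize}
Along one branch of this process we only move to tables computed earlier. Different branches handle disjoint arcs, whereas the arcs of all states of one table share a divider. So each table is entered at most once. Apart from the free intervals, which take $O(n)$ time in total, the time spent in a table is within a constant factor of the bound for computing it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abu2014}
A.~K. Abu-Affash, P.~Carmi, M.~J. Katz, and Y.~Trabelsi.
Bottleneck non-crossing matching in the plane.
\emph{Computational Geometry}, 47(3):447--457, 2014.

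\bibitem{savic2017}
M.~Savi\'c and M.~Stojakovi\'c.
Faster bottleneck non-crossing matchings of points in convex position.
\emph{Computational Geometry}, 65:27--34, 2017.

\bibitem{carlsson2015}
J.~G. Carlsson, B.~Armbruster, H.~Bellam, and R.~Saladi.
A bottleneck matching problem with edge-crossing constraints.
\emph{International Journal of Computational Geometry and Applications}, 25(4), 2015.

\bibitem{biniaz2014}
A.~Biniaz, A.~Maheshwari, and M.~Smid.
Bottleneck bichromatic plane matching of points.
In \emph{Canadian Conference on Computational Geometry}, 2014.

\bibitem{savic2018}
M.~Savi\'c and M.~Stojakovi\'c.
Structural properties of bichromatic non-crossing matchings.
arXiv:1802.06301.

\bibitem{marcotte1991}
O.~Marcotte and S.~Suri.
Fast matching algorithms for points on a polygon.
\emph{SIAM Journal on Computing}, 20(3):405--422, 1991.

\bibitem{mantas2021}
I.~Mantas, M.~Savi\'c, and H.~Schrezenmaier.
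New variants of perfect non-crossing matchings.
In \emph{CALDAM}, 2021. arXiv:2001.03252.

\bibitem{abu2015}
A.~K. Abu-Affash, A.~Biniaz, P.~Carmi, A.~Maheshwari, and M.~Smid.
Approximating the bottleneck plane perfect matching of a point set.
\emph{Computational Geometry}, 48(9):718--731, 2015.

\bibitem{chan2016}
T.~M. Chan and D.~Skrepetos.
All-pairs shortest paths in unit-disk graphs in slightly subquadratic time.
In \emph{ISAAC}, pages 24:1--24:13, 2016.

\bibitem{agss1989}
A.~Aggarwal, L.~J. Guibas, J.~Saxe, and P.~W. Shor.
A linear-time algorithm for computing the Voronoi diagram of a convex polygon.
\emph{Discrete \& Computational Geometry}, 4:591--604, 1989.

\bibitem{cheriton1976}
D.~Cheriton and R.~E. Tarjan.
Finding minimum spanning trees.
\emph{SIAM Journal on Computing}, 5(4):724--742, 1976.

\end{thebibliography}

\appendix

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
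Join two points if they lie in the same orbit and their distance is at most $r$. Let $\mu$ be the least $r$ for which all components of this graph have even size. Matched points lie in the same orbit, so $0<\mu\leq\lambda^*$.

The number $\mu$ is the length of the longest edge, in the Euclidean minimum spanning trees of the orbits, whose removal splits its tree into two parts of odd size. One scan lists every orbit in cyclic order. The Delaunay triangulation of the vertices of a convex polygon can be computed in deterministic linear time~\cite{agss1989}, and so can a minimum spanning tree of a planar graph~\cite{cheriton1976}. Since the Delaunay triangulation contains a Euclidean minimum spanning tree, we find $\mu$ in $O(n)$ time.

It remains to construct a matching of value less than $60\mu$. We may assume $|uv|\geq60\mu$. Divide the range of $\phi$ into equal \emph{slabs} of width between $3\mu$ and $6\mu$. The interior of a slab corresponds to an open arc on each chain, and we call these two arcs its \emph{windows}. By Proposition~\ref{prp:phi}, a window has length at most $12\mu$, and two points with a whole slab between them are at distance more than $\mu$. The heights of the gaps that meet a window form an interval of integers.

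We claim that two windows have a common height whenever the two boundary arcs left after removing them are at distance more than $\mu$. Otherwise, for some $\ell$, all heights in one window are at most $\ell$ and all heights in the other are at least $\ell+1$. The orbit between the heights $\ell$ and $\ell+1$ then avoids both windows and has an odd number of points on each remaining arc. This contradicts the definition of $\mu$.

The claim applies to the two windows of one slab. Call a slab \emph{thin} if the closure of one of its windows is within distance $\mu$ of the other chain, and \emph{thick} otherwise. The first and the last slab are thin. The claim also applies to any two windows from a run of consecutive thick slabs. To see this, let $x$ and $y$ lie on different remaining arcs, with $|xy|\leq\mu$. If they are on the same chain, one of the two windows lies between them on that chain, which is impossible. If they are on different chains, both lie outside the run, and necessarily on the same side of it. But then they are connected through $u$ or $v$ by an arc avoiding both windows, again a contradiction. Pairwise intersecting intervals have a common point, so all windows of a run share a height.

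In each slab except the first and the last, mark two boundary points outside $P$, one in each window, lying on gaps of equal height. Use the same height throughout each maximal run of thick slabs. The chords joining the two marks of each slab divide $P$ into balanced groups, each contained in two consecutive slabs. If both slabs are thick, the group splits further into two balanced groups, one on each chain, of diameter at most $24\mu$.

Suppose that one of the two slabs is thin, with a point $x$ in the closure of a window and a point $y$ on the other chain such that $|xy|\leq\mu$. The point $y'$ of that other chain with $\phi(y')=\phi(x)$ satisfies $|yy'|\leq4\mu$, by Proposition~\ref{prp:phi}. Every point of the group is within $24\mu$ of $x$ or $y'$, so the group has diameter at most $53\mu$.

The groups do not interleave in the cyclic order. Matching each of them arbitrarily gives a matching of $P$ of value at most $53\mu$.
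\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
If $\rho\leq\mu$, the answer is negative. Otherwise we evaluate all profiles just below $\rho$, and call a pair short if its length is less than $\rho$. Let the fixed color be blue; the other case is symmetric.

Let $T_h$ be the set of states of height $h$ whose intervals have a short matching with all rungs blue in $X$. It is closed under moving out, so we store it by listing, for each gap $j\in Y$ of height $h$, the innermost gap $i$ with $(i,j)\in T_h$. The set $T_{h+1}$ is the union of $E_{h+1}(X,Y)$ and the quadrants with corners $(p^-,q^+)$, over all short pairs of a blue $p\in X$ and a red $q\in Y$ with $(p^+,q^-)\in T_h$. Taking the cut just outside the outermost rung, if there is one, we see that $\opt(Z)<\rho$ exactly when some listed state $(i,j)$ has $(j,i)\in E(Y,X)$. The unions with $E(X,Y)$ and this last check fit in the time bound.

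What remains is the following task, for each $h$. Let $p_1,\ldots,p_s$ be the blue points $p\in X$ with $H(p^+)=h$, and let $q_1,\ldots,q_t$ be the red points $q\in Y$ with $H(q^-)=h$, both listed outwards. The set $T_h$ allows the pair $(p_\alpha,q_\gamma)$ exactly when $\alpha\geq l(\gamma)$, for a known nonincreasing function $l$ with values at most $s+1$. For every $\gamma$ we need the least $\alpha$ such that $(p_\alpha,q_{\gamma'})$ is allowed and short for some $\gamma'\leq\gamma$. It suffices to find these values in $O(s+t)$ time.

Start with $m=s+1$, which stands for no such index. For $\gamma=1,\ldots,t$, decrease $m$ by one as long as some $p_\alpha$ with $l(\gamma)\leq\alpha<m$ forms a short pair with $q_\gamma$. The resulting $m$ is the value for $\gamma$. The range of \emph{active} indices $l(\gamma)\leq\alpha<m$ gains elements at its lower end and loses them at its upper end, and it is queried at most $s+t$ times.

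Take as the horizontal axis the line through the first and the last point of $X$, or the line through $p$ with direction $\theta(p)$ if $p$ is the only point of $X$. We may assume that the points of $X$ lie on or below the axis and those of $Y$ strictly above it. The direction of the axis belongs to $X$, and $X$ and $Y$ are opposite arcs of length at most $\pi/2$. So, after a reflection if necessary, both $p_1,\ldots,p_s$ and $q_1,\ldots,q_t$ have increasing abscissas.

Let $f_\alpha(x)$ be the ordinate at $x$ of the upper semicircle of radius $\rho$ around $p_\alpha$ if it is defined and positive, and $0$ otherwise. A point $(x,y)$ of $Y$ forms a short pair with $p_\alpha$ exactly when $y<f_\alpha(x)$. For $\alpha<\alpha'$, the difference of the two semicircles is monotone on their common domain, by concavity. Hence in constant time we can find $\xi\in[-\infty,\infty]$ such that $f_\alpha\geq f_{\alpha'}$ to the left of $\xi$ and $f_\alpha\leq f_{\alpha'}$ to the right of it. The upper envelope of a range of these functions can therefore be stored as a list of entries, one per function that appears, with indices increasing from left to right. To add a function at either end of the range, we remove the entries it dominates from that end of the list, and shorten the next one.

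We maintain the active range in the standard way for a queue made of two stacks. It consists of a lower part and an upper part, each with its own envelope. New indices are added to the lower part. When a deletion finds the upper part empty, the whole lower part becomes the upper part, and we rebuild its envelope by adding the functions in increasing order and recording the changes. A deletion undoes the last recorded addition. Each index is added at most twice, so there are $O(s)$ changes of list entries in total.

A query evaluates both envelopes at the abscissa of $q_\gamma$. These abscissas increase, so in each list we keep a pointer, initially at the first entry, that queries only move to the right. If an addition to the lower part removes or shortens its entry, the pointer moves to the new first entry. If an undo removes its entry, it moves to the preceding entry, or to the start of the list if there is none. The number of entries to the right of a pointer grows by $O(1)$ per change, so all queries take $O(s+t)$ time.
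\end{proof}

\end{document}
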